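\documentclass[envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Gu}{\hat{G}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\last}{\mathrm{end}}
\newcommand{\parag}[1]{\paragraph{\textbf{#1}.}}

\title{Exploration with Binoculars by Shortening Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider a mobile agent that must visit an anonymous network and then
stop. It has no global information, but its \emph{binoculars} show the
subgraph induced by its current vertex and the neighbours of that vertex.
Chalopin, Godard and Naudin proved that the explorable networks are
exactly those whose clique complex has a finite universal cover, and that
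a single algorithm explores them all.

We give a short, self-contained proof of this theorem. Our agent stops
when it has found a length $r$ such that every walk of length $r$ from its
starting point can be deformed into a shorter walk. This is safe because a
shortest path cannot be shortened. When the universal cover is finite, it
eventually happens, by the pigeonhole principle.
\end{abstract}

\section{Introduction}

A mobile agent is a program that travels along the links of a network, and
one of its most basic tasks is to visit every node. When the nodes have no
names and cannot be marked, visiting them is easy: the agent follows all
walks of length $1$, then all walks of length $2$, and so on. The
difficulty is to know when to stop. An agent that sees only degrees and
port numbers can safely do so only in trees.

Chalopin, Godard and Naudin~\cite{CGN15} asked what changes when the agent
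has \emph{binoculars}, which reveal the edges between the neighbours of
its position. Their answer is topological. Fill every clique of the
network with a simplex. Then the agent can explore and stop if and only if
the resulting complex has a finite universal cover.

The hard direction is the construction of the algorithm. In~\cite{CGN15},
the agent guesses a simply connected complex that fits its observations,
and most of the proof shows that such a guess really covers the network.
In this note we show that no guess is needed. To stop, the agent only
needs a bound on the distance from its starting point to the other
vertices, and it can get one by deforming the walks it has already made.

\section{Exploration with Binoculars}

\subsection{The Model}

\parag{Mobile Agents}
The model is that of~\cite{CGN15}. A \emph{network} is a finite, simple,
connected graph $G$ with a port numbering: each vertex $v$ gives distinct
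integers $\delta_v(w)$ to its neighbours $w$. The agent is a deterministic
Turing machine. It starts at an unmarked vertex $v_0$, the
\emph{homebase}, knowing nothing about $G$. At each step it observes,
computes, and then either halts or moves through a port. It learns the
port by which it enters a vertex, so it can retrace its moves.

\parag{Binoculars}
Let $B_G(v)$ be the subgraph induced by $v$ and its neighbours. At $v$,
the agent sees $B_G(v)$ up to isomorphism, with the centre $v$ marked and
with the port numbers at both ends of every edge. Vertices may carry
further labels. These play no role: our algorithm ignores them, and in
Section~\ref{sec:lower} they are copied along with the ports.

\subsection{The Exploration Problem}

An \emph{Exploration algorithm} is an algorithm that never halts before
it has visited every vertex, whatever the network, the ports and the
homebase. It is allowed to run forever. A network is \emph{explorable} if
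some Exploration algorithm halts on it from every homebase.

\subsection{Our Results}

Let $\FC$ be the family of networks whose clique complex has a finite
universal cover (see Section~\ref{sec:def}). We reprove the main theorem
of~\cite{CGN15}: no network outside $\FC$ is explorable, and one
Exploration algorithm halts on every network of $\FC$
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The proof uses no
outside result.

The simplification is in the second statement. The proof in~\cite{CGN15}
contracts cycles in a guessed complex $H$, and must then transfer these
contractions to $G$, although $H$ and $G$ are only known to look alike up
to a bounded depth. The transfer takes a reduction to simple cycles, an
induction on the area of minimal disk diagrams, a minimal counterexample
argument on pairs of paths, and the construction of a covering $H\to G$.
Our deformations take place in $G$ from the start, so none of these steps
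is needed. Their place is taken by Lemmas~\ref{lem:safe}
and~\ref{lem:live}, each a few lines long.

Section~\ref{sec:complexity} is not needed for the theorem. It shows that
our agent can also compute the universal cover, as the agent
of~\cite{CGN15} does, and recovers from this their result that the number
of moves has no computable bound.

\parag{Related works}
The only earlier proof of the characterization that we know is that
of~\cite{CGN15}; our comparisons refer to its arXiv version. The same
authors later explored Weetman graphs, a subfamily of $\FC$, in a linear
number of moves~\cite{CGN16}. That algorithm uses triangles to identify
newly seen vertices, one layer after another. Pelc~\cite{Pelc}
characterized the families that can be explored without binoculars when
the network is promised to belong to the family.

The ingredients of our proof are classical. The stopping rule adapts a
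folklore test from group theory: a finitely presented group is finite if
and only if, for some $r$, every word of length $r$ equals a shorter word,
and this can be confirmed by listing consequences of the relations. Coset
enumeration~\cite{TC36} is the practical counterpart of this test
(see~\cite{DV} for a recent account), and it inspires
Proposition~\ref{prop:map}. The construction of the universal cover from
classes of walks is textbook material~\cite{LS77,Spanier}. The
impossibility proof is the lifting argument of~\cite{Angluin,YK96}, used
essentially as in~\cite{CGN15}. Our contribution is the observation that
an anonymous agent can run the finiteness test on its own walks, and that
this alone gives the universal algorithm.

\section{Definitions and Notations}\label{sec:def}

\subsection{Graphs}

\parag{Walks}
Fix a network $G$ and a homebase $v_0$. A \emph{walk} is a sequence
$p=(v_0,v_1,\dots,v_\ell)$ in which consecutive vertices are adjacent.
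Walks in $G$ always start at $v_0$ and may repeat vertices. We write
$|p|=\ell$ and $\last(p)=v_\ell$. For a neighbour $v$ of $\last(p)$, the
walk $pv$ is $p$ followed by $v$.

\parag{Homotopy}
Let $u,v,w$ be three consecutive vertices of a walk $p$. A \emph{shortcut}
of $p$ is a walk obtained by replacing $(u,v,w)$
\begin{itemize}
\item by $(u)$, if $w=u$, or
\item by $(u,w)$, if $uw$ is an edge.
\end{itemize}
Two walks are \emph{homotopic}, written $p\simeq q$, if they are joined by
a finite chain of walks in which, of any two consecutive walks, one is a
shortcut of the other. We write $[p]$ for the class of $p$. Two facts are
immediate:
\begin{itemize}
\item[(H1)] if $p\simeq q$, then $\last(p)=\last(q)$;
\item[(H2)] if $p\simeq q$, then $pv\simeq qv$ for every neighbour $v$ of
  $\last(p)$.
\end{itemize}

\subsection{Simplicial Complexes}

The \emph{clique complex} $\K(G)$ has the cliques of $G$ as its simplices.
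The \emph{star} $\St(x)$ of a vertex $x$ of a complex consists of the
simplices containing $x$ and their faces. In $\K(G)$, the star of $v$ is
thus $\K(B_G(v))$. A simplicial map $\varphi$ between connected complexes
is a \emph{covering} if it maps each star $\St(x)$ isomorphically onto
$\St(\varphi(x))$. A covering $\mu$ of $\K(G)$ is \emph{universal} if, for
every covering $\varphi$ of $\K(G)$, there is a covering $\gamma$ with
$\mu=\varphi\circ\gamma$. Its domain, which is unique up to isomorphism,
is the \emph{universal cover}.

We recall the standard construction, with its proof. Let $\Gu$ be the
graph whose vertices are the classes $[p]$, and in which the neighbours of
$[p]$ are the classes $[pv]$. Put $\mu([p])=\last(p)$. These definitions
make sense by (H1) and (H2). Adjacency is symmetric because $[pvu]=[p]$
for $u=\last(p)$. The graph $\Gu$ is connected because the prefixes of $p$
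lead from $[(v_0)]$ to $[p]$.

\begin{proposition}\label{prop:cover}
The map $\mu$ sends each $B_{\Gu}(x)$ isomorphically onto $B_G(\mu(x))$,
and $\K(\Gu)$ is the universal cover of $\K(G)$.
\end{proposition}

\begin{proof}
Let $u=\last(p)$. The map $\mu$ is a bijection from the neighbours $[pv]$
of $[p]$ to the neighbours $v$ of $u$, and it sends edges to edges. If two
neighbours $v,w$ of $u$ are adjacent, then $[pw]=[pvw]$ is adjacent to
$[pv]$. This proves the first claim, so $\mu$ is a covering.

Let $\varphi:K\to\K(G)$ be any covering, and fix a vertex $x_0$ with
$\varphi(x_0)=v_0$. Each walk lifts, edge by edge, to a unique walk in $K$
from $x_0$. A shortcut takes place within one edge or one triangle, which
lifts as a whole, so it does not change the end of the lift. Hence we may
define $\gamma([p])$ as the end of the lift of $p$, and
$\varphi\circ\gamma=\mu$. On $\St(x)$, the map $\gamma$ is the isomorphism
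$(\varphi|_{\St(\gamma(x))})^{-1}\circ\mu$. So $\gamma$ is a covering.
\qed
\end{proof}

Thus \emph{$G\in\FC$ if and only if its walks fall into finitely many
homotopy classes}.

\section{Impossibility Result and Lower Bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If an Exploration algorithm $\A$ halts on $G$ after $t$ moves, then
$|V(\Gu)|\le t+1$. In particular, $G\in\FC$.\footnote{The bound is stated
in~\cite{CGN15} as $|V(\Gu)|$ moves. The argument given there yields
$|V(\Gu)|-1$, which is attained when $G$ is a single edge.}
\end{proposition}

\begin{proof}
Number the ports of $\Gu$ by $\delta_x(y)=\delta_{\mu(x)}(\mu(y))$. By
Proposition~\ref{prop:cover}, the agent sees the same thing at $x$ as at
$\mu(x)$. Run $\A$ on $\Gu$ from $[(v_0)]$. By induction on the number of
moves, its memory is the same as in the run on $G$, and $\mu$ maps its
position to the position in that run. So it halts after $t$ moves, having
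visited a set $S$ of at most $t+1$ vertices.

Let $H$ be the subgraph of $\Gu$ induced by $S$ and all neighbours of $S$,
with the same ports.\footnote{If the ports at $v$ are required to be
$1,\dots,\deg(v)$, also include the vertices at distance $2$ from $S$, and
renumber the ports at these vertices only.} It is finite and connected,
and $B_H(x)=B_{\Gu}(x)$ for all $x\in S$. So on the network $H$, too, $\A$
visits exactly $S$ and halts. As $\A$ is an Exploration algorithm,
$V(H)=S$. Thus $S$ contains all its neighbours in the connected graph
$\Gu$, and $S=V(\Gu)$. \qed
\end{proof}

\section{Exploration of $\FC$}\label{sec:algo}

\subsection{Presentation of the Algorithm}

Let $W_k$ be the finite graph whose vertices are the walks of length at
most $k$, and in which every walk is joined to its shortcuts. We write
$p\sim_k q$ when $p$ and $q$ lie in the same connected component of $W_k$.
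This implies $p\simeq q$.

\begin{algorithm}[h]
\caption{Exploration by shortening walks}\label{algo}
\For{$k=1,2,3,\dots$}{
  Follow every walk of length at most $k$, backtracking to $v_0$ each
  time\;
  Build $W_k$\;
  \If{there is $r\in\{1,\dots,k\}$ such that every walk $p$ of length $r$
      satisfies $p\sim_k q$ for some shorter walk $q$}{
    Halt\;
  }
}
\end{algorithm}

The agent can build $W_k$ although it cannot name vertices. It names each
walk by its sequence of outgoing ports, which determines the walk. When a
walk passes through $(u,v,w)$, the entry and exit ports at $v$ locate $u$
and $w$ in $B_G(v)$. So the binoculars show whether $w=u$, whether $uw$ is
an edge, and in the latter case the port $\delta_u(w)$. The name of the
shortcut is obtained by deleting the two ports $\delta_u(v),\delta_v(w)$
in the first case, and by replacing them with $\delta_u(w)$ in the second.
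The other ports do not change. Each phase is therefore a finite
computation.

\subsection{Correctness of the Algorithm}

\begin{lemma}\label{lem:safe}
If Algorithm~\ref{algo} halts, it has visited every vertex.
\end{lemma}

\begin{proof}
Suppose it halts in phase $k$ with the value $r$. No vertex is at distance
exactly $r$ from $v_0$: a shortest walk to such a vertex would be
homotopic to a shorter walk, which has the same end by (H1). Since $G$ is
connected, every vertex is at distance less than $r\le k$ from $v_0$, and
was visited in phase $k$. \qed
\end{proof}

\begin{lemma}\label{lem:live}
If $G\in\FC$, then Algorithm~\ref{algo} halts.
\end{lemma}

\begin{proof}
Let $r$ be the number of homotopy classes of walks. A walk $p$ of length
$r$ has $r+1$ prefixes, so two of them are homotopic. By (H2), replacing
the longer of the two by the shorter one turns $p$ into a shorter
homotopic walk. Fix a chain from $p$ to that walk. There are finitely many
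walks $p$ of length $r$, so for some $k\ge r$ all these chains lie in
$W_k$. The algorithm halts in phase $k$ at the latest. \qed
\end{proof}

The homebase and the ports were arbitrary, so the two lemmas give the
theorem.

\begin{theorem}\label{thm:main}
Algorithm~\ref{algo} is an Exploration algorithm, and it halts on every
network of $\FC$, for every port numbering and every homebase.
\end{theorem}

Together with Proposition~\ref{prop:lower}, this gives the
characterization.

\begin{corollary}\label{cor:main}
A network is explorable with binoculars if and only if it belongs to
$\FC$. Algorithm~\ref{algo} explores all these networks and runs forever
on all others.
\end{corollary}

\section{Map of the Cover and Complexity}\label{sec:complexity}

Algorithm~\ref{algo} may stop before it knows which of its walks are
homotopic. A few more phases, whose end it can detect, settle this.

\begin{proposition}\label{prop:map}
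On every $G\in\FC$, the agent can compute $\Gu$ with its ports, and halt.
\end{proposition}

\begin{proof}
Let $k$ and $r$ be the values at which Algorithm~\ref{algo} stops, and let
$P$ be the finite set of walks of length at most $r$. The partition of $P$
by $\sim_m$ can only get coarser as $m$ grows. The agent continues until
it finds $m\ge k$ such that $\sim_m$ and $\sim_{m+1}$ agree on $P$. Call
this common relation $\approx$. We show that it is homotopy on $P$. We use
the fact that $p\sim_m q$ implies $pv\sim_{m+1}qv$.

Assign to every walk $p$ a homotopic walk $f(p)$ of length less than $r$,
as follows. Put $f((v_0))=(v_0)$, and choose $f(pv)\approx f(p)v$, which
the stopping test allows. By the fact above,
\begin{equation}\label{eq:extend}
f(p)\approx f(q)\quad\text{implies}\quad f(pv)\approx f(qv),
\end{equation}
and, by induction on $|p|$, $f(p)\approx p$ for all $p\in P$.

It remains to show that $f(p)\approx f(q)$ when $q$ is a shortcut of $p$.
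By~\eqref{eq:extend}, we may assume that the shortcut is at the end, so
that $p=svw$ and $q$ is $s$ or $sw$. Then
$f(p)\approx f(sv)w\sim_{m+1}f(s)vw$. The last walk has length at most
$r+1\le m+1$, and has the shortcut $f(s)$ or $f(s)w$ respectively, which
is $\approx f(q)$. So $f(p)\sim_{m+1}f(q)$, that is, $f(p)\approx f(q)$.

Hence homotopic walks $p,q\in P$ satisfy
$p\approx f(p)\approx f(q)\approx q$. Every homotopy class contains a walk
of length less than $r$. So the vertices of $\Gu$ are the classes of
$\approx$, and its edges are the pairs $[p][pv]$ with $|p|<r$, whose ports
the agent has seen. \qed
\end{proof}

Let $\SC$ be the family of networks with a simply connected clique
complex, that is, those for which $\mu$ is a bijection. We use one outside
result: no algorithm decides whether a finite simplicial complex is simply
connected~\cite{Haken}. The same holds for clique complexes, because a
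barycentric subdivision is a clique complex. The next statement, and the
idea of this reduction, are from~\cite{CGN15}.\footnote{The proof given
there uses only that the algorithm is correct on $\SC$. We keep to
Exploration algorithms, which are safe on all networks.}

\begin{corollary}
There is no Exploration algorithm $\A$ and computable function $t$ such
that $\A$ halts within $t(|V(G)|)$ moves on every $G\in\SC$.
\end{corollary}

\begin{proof}
Otherwise we could decide whether a given graph $G$ is in $\SC$. Choose
ports and a homebase, and simulate $\A$ for $t(|V(G)|)$ moves. If it has
not halted, then $G\notin\SC$. If it has, then $G\in\FC$ by
Proposition~\ref{prop:lower}. We then compute $\Gu$ by
Proposition~\ref{prop:map} and test whether $|V(\Gu)|=|V(G)|$. \qed
\end{proof}

\section{Conclusion}

With binoculars, an agent can confirm that two of its walks are homotopic.
If there are finitely many homotopy classes, finitely many such
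confirmations bound the distance to every vertex, and the agent may stop.
If there are infinitely many, the agent can never rule out that it is in a
finite piece of the universal cover that it has not finished visiting.

The number of phases of Algorithm~\ref{algo} is governed by how long the
intermediate walks must become while a walk is being shortened. It would
be interesting to bound this length on natural subfamilies of $\FC$, in
connection with the search for efficiently explorable
families~\cite{CGN15,CGN16}.

\end{document}
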